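\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{cite}
\usepackage{geometry}
\newtheorem{mydef}{Definition}
\newtheorem{mylem}{Lemma}
\newtheorem{mythm}{Theorem}

\title{The Bollob\'as--Eccles conjecture on partial shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\mathcal{A}$ be a family of $r$-sets and $\mathcal{B}$ a family of $b$ sets of size $r-1$, and suppose that each member of $\mathcal{A}$ contains at least $k$ members of $\mathcal{B}$. When $r=k$, the Kruskal--Katona theorem gives the largest possible size of $\mathcal{A}$. Bollob\'as and Eccles conjectured that for large $b$ the answer is the same when $r>k$. Fitch proved this for $k\leq 3$, and up to an additive constant for all $k$. Chao and Yu proved the weaker bound of Lov\'asz type.

We settle the conjecture for all $r$ and $k$: it is true for $k\leq 5$ and false whenever $r>k\geq 6$. For $k\geq 6$ we also enlarge the set of $b$ for which the Kruskal--Katona value is known to be exact. Along the way we give a short combinatorial proof of the bound of Chao and Yu.
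\end{abstract}

\section{Introduction}

The theorem of Kruskal \cite{kruskal} and Katona \cite{katona} says how many $k$-sets can have all their $(k-1)$-subsets in a family of size $b$. Write
\[b=\binom{c_{k-1}}{k-1}+\binom{c_{k-2}}{k-2}+\dots+\binom{c_1}{1},\qquad c_{k-1}>c_{k-2}>\dots>c_1\geq 0.\]
Then the maximum is
\[K_k(b)=\binom{c_{k-1}}{k}+\binom{c_{k-2}}{k-1}+\dots+\binom{c_1}{2},\]
and it is attained by initial segments of the colex ordering. Bollob\'as and Eccles \cite{bollobas} asked what happens when the sets are larger, but each still needs only $k$ of its subsets.

\begin{mydef}
Let $r\geq k\geq 2$. A \underline{$k$-configuration} consists of finite families $\mathcal{A}\subset\mathbb{N}^{(r)}$ of \underline{edges} and $\mathcal{B}\subset\mathbb{N}^{(r-1)}$ of \underline{faces} such that each edge contains at least $k$ faces. We put $a=|\mathcal{A}|$ and $b=|\mathcal{B}|$, and let $f(r,k,b)$ be the largest possible value of $a$.
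\end{mydef}

Adding the same $r-k$ new elements to every set of the colex example shows that $f(r,k,b)\geq K_k(b)$. Bollob\'as and Eccles found that the inequality can be strict: $f(5,4,12)\geq 6>K_4(12)$. They conjectured that equality holds for all sufficiently large $b$.

Fitch \cite{fitch} proved the conjecture for $k\leq 3$. For general $k$ he showed that equality holds when $c_1$ is large in terms of $k$, and that $f(r,k,b)-K_k(b)$ is always bounded in terms of $k$. Chao and Yu \cite{chaoyu} proved a weaker conjecture from \cite{bollobas}, that $b=\binom{x}{k-1}$ implies $a\leq\binom{x}{k}$ for real $x\geq k$, and they characterised its equality cases. Their proof uses the polynomial method for the joints problem. These results leave the exact conjecture open for every $r>k\geq 4$. Our main theorem decides all these cases.

\begin{mythm}\label{main}
\begin{enumerate}
\item[(i)] There is a constant $b_0$ such that $f(r,k,b)=K_k(b)$ whenever $2\leq k\leq 5$, $r\geq k$ and $b\geq b_0$.
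\item[(ii)] If $r>k\geq 6$, then $f(r,k,b)>K_k(b)$ for $b=\binom{c}{k-1}+\binom{k}{2}+\lceil k/2\rceil$ and every $c>k$.
\end{enumerate}
\end{mythm}

So for $k\geq 6$, Fitch's hypothesis that $c_1$ is large cannot be dropped. It can, however, be weakened.

\begin{mythm}\label{index}
Let $2\leq m<k$.
\begin{enumerate}
\item[(i)] If $k\geq\binom{4m-2}{m-1}$, then there is a constant $\mu$, depending only on $k$, such that $f(r,k,b)=K_k(b)$ whenever $r\geq k$ and $c_m>\mu$.
\item[(ii)] If $r>k$ and $3m\geq 2k+3$, then $f(r,k,b)>K_k(b)$ for some values of $b$ with $c_m$ arbitrarily large.
\end{enumerate}
\end{mythm}

Together with Theorem \ref{main}, this shows that a large $c_2$ is enough for every $k\geq 3$. For large $k$ we may take $m=\lfloor\log_{10}k\rfloor$. We have not determined the best $m$ in general.\\

\textbf{Remark:} Chao and Yu \cite{chaoyu2} ask whether their bound can be proved without incidence geometry. Lemma \ref{lovasz} gives such a proof. The Kruskal--Katona theorem is therefore the only result that we use without proof.

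\section{Tools for all cases}

\subsection{Properties of $K_k$}

Let $2\leq m<k$ and $t=\binom{c_{k-1}}{k-1}+\dots+\binom{c_m}{m}$, with $c_m\geq m$. The formula for $K_k$ gives
\begin{equation}\label{cascade}
K_k(t+y)=K_k(t)+K_m(y)\quad\text{for }0\leq y\leq\binom{c_m}{m-1},\qquad K_k(t-1)=K_k(t)-(c_m-m).
\end{equation}
For $n\geq m$ and $\binom{n}{m-1}\leq z<\binom{n+1}{m-1}$ it gives
\begin{equation}\label{ratio}
\frac{K_m(z)}{z}>\binom{n}{m}\Big/\binom{n+1}{m-1}=\frac{(n-m+1)(n-m+2)}{m(n+1)}.
\end{equation}
The values of $K_3(z)$ for $z=0,1,\dots,28$ are
\[0,0,0,\ 1,1,2,\ 4,4,5,7,\ 10,10,11,13,16,\ 20,20,21,23,26,30,\ 35,35,36,38,41,45,50,\ 56.\]
We have $\binom n3-\binom n2\geq-2$ and $\binom w2-w\geq-1$, and also $\binom n3-2\binom n2\geq-10$ and $\binom w2-2w\geq-3$. So $K_3(z)\geq z-3$ and $K_3(z)\geq 2z-13$ for all $z$, and hence
\begin{equation}\label{lines}
K_3(z)\geq\theta z-10\theta+7\qquad\text{for }1\leq\theta\leq 2.
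\end{equation}

The next lemma is standard. Its second part is a form of the inequality used in inductive proofs of the Kruskal--Katona theorem such as \cite{daykin}.

\begin{mylem}\label{split}
We have $K_k(p+q)\geq K_k(p)+K_k(q)$. For $k\geq 3$ we also have
\[K_k(p+q)\geq K_k(p)+\min(K_{k-1}(q),p).\]
\end{mylem}

\begin{proof}
For the first part, take a disjoint union. For the second, start with the colex example on $p$ faces, and form new edges by adding one new element to each of the first $\min(K_{k-1}(q),p)$ faces. This needs at most $q$ new faces.
\end{proof}

\subsection{A smooth upper bound on $a$}

Define $L_k\left(\binom{x}{k-1}\right)=\binom{x}{k}$ for real $x\geq k-1$, and $L_k=0$ on $[0,1]$. At $z=\binom{x}{k-1}$ we have
\[\frac{L_k(z)}{z}=\frac{x-k+1}{k},\qquad L_k'(z)=\frac1k\left(x-k+1+\Big(\sum_{i=0}^{k-2}\frac{1}{x-i}\Big)^{-1}\right).\]
Both expressions increase with $x$. In particular $L_k$ is convex, and strictly so on $[1,\infty)$.

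\begin{mylem}[Chao and Yu \cite{chaoyu}]\label{lovasz}
Every $k$-configuration has $a\leq L_k(b)$.
\end{mylem}

\begin{proof}
We use induction on $k$ and then on $a$. Two faces lie in at most one common edge, which settles $k=2$. Let $k\geq 3$ and $a\geq 1$. Let $U$ be the union of the edges, and put $s=|U|-r$. We may assume that all faces lie in $U$. Write $b=\binom{x}{k-1}$ with $x\geq k$.

For $v\in U$, let $a_v$ and $b_v$ count the edges and faces that avoid $v$. These form a $k$-configuration, and deleting $v$ from the other edges and faces gives a $(k-1)$-configuration. So $a_v\leq L_k(b_v)$ and
\[a\leq L_k(b_v)+L_{k-1}(b-b_v).\]
The right hand side is convex in $b_v$, and it equals $L_k(b)$ at $b_v=\binom{x-1}{k-1}$ and at $b_v=b$. We are therefore done unless $b_v<\binom{x-1}{k-1}$ for all $v\in U$.

In that case $ka_v\leq(x-k)b_v$ for all $v\in U$, and summing gives $ksa\leq(x-k)(s+1)b$. Each face lies in at most $s+1$ edges, so also $ka\leq(s+1)b$. Adding these two inequalities and dividing by $s+1$ gives $ka\leq(x-k+1)b$, as required.
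\end{proof}

We will often bound $L_k$ by its chords between consecutive points $\left(\binom{n}{k-1},\binom nk\right)$. For few edges we use the \underline{pair bound} instead: two edges share at most one face, so $e\leq k$ edges need at least $ke-\binom e2$ faces.

\subsection{Inside and outside}\label{setup}

Consider a $k$-configuration, and choose $k$ of the faces contained in each edge. We call these \emph{its} faces. Given a set $S$ of size $r-k$, call an edge or face \underline{inside} if it contains $S$, and \underline{outside} otherwise. This division follows Fitch \cite{fitch}. We use the following notation.

\begin{itemize}
\item There are $e$ outside edges, $\lambda$ outside faces and $h=b-\lambda$ inside faces.
\item $G$ and $H$ are the families of $k$-sets and $(k-1)$-sets obtained by removing $S$ from the inside edges and the inside faces.
\item A $(k-1)$-subset of a member of $G$ is \underline{missing} if it is not in $H$. There are $M$ missing sets, and $D$ pairs $(T,F)$ with $T\in G$ and $F\subset T$ missing.
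\end{itemize}

An outside edge contains only outside faces, so $e\leq L_k(\lambda)$. An inside edge with $i$ missing subsets must contain at least $i$ outside faces. An outside face $F$ lies in at most one inside edge, namely $F\cup S$. So $D$ is at most the number of outside faces that lie in inside edges, and $M\leq D\leq\lambda$. The Kruskal--Katona theorem now gives $|G|\leq K_k(h+M)$, and also
\begin{equation}\label{basic}
a\leq K_k(b-\lambda)+\lambda+L_k(\lambda).
\end{equation}

We may always assume that \emph{every outside face is one of the faces of an outside edge}. Indeed, any other outside face is needed by at most one edge, which is inside. We replace it by an absent inside face of that edge if there is one, and by an arbitrary new inside face otherwise. In particular $e=0$ implies $\lambda=0$ and $a\leq K_k(b)$.

\begin{mylem}\label{one}
Let $k\in\{4,5\}$ and $b=\binom{c}{k-1}+y$ with $k-1\leq y<\binom{c}{k-2}$. If $e\leq 1$, then $a\leq K_k(b)$.
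\end{mylem}

\begin{proof}
We may assume that $e=1$ and $\lambda=k$. By (\ref{cascade}) and Lemma \ref{split}, we have $K_k(b-k+2)\leq K_k(b)-1$. So we are done if $M\leq 2$.

Otherwise some outside face lies in an inside edge. The outside edge then has the form $(S\setminus\{\sigma\})\cup T$ with $\sigma\in S$ and $|T|=k+1$. Suppose that $n$ members of $G$ lie in $T$. Each has at most one missing subset, and the other members of $G$ have none.

If $n=k+1$, then every missing set lies in two of these members, and $M\leq\lfloor k/2\rfloor=2$. If $n\leq k$, add another $k$-subset of $T$ to $G$. This enlarges the shadow by at most $k-n$. We obtain $a$ sets whose shadow has size at most $h+n+(k-n)=b$, so $a\leq K_k(b)$.
\end{proof}

\subsection{The outside of a counterexample is bounded}

Fix $k\geq 3$. By a \underline{counterexample} we mean a $k$-configuration with $a=K_k(b)+1$ and $b$ sufficiently large. All thresholds and implied constants depend only on $k$. The next lemma is due to Fitch \cite{fitch}; we give a shorter proof based on Lemma \ref{lovasz}.

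\begin{mylem}\label{stable}
In a counterexample, $S$ can be chosen so that $\lambda=O(1)$.
\end{mylem}

\begin{proof}
Write $L=L_k$. For a set $Z$, let $\lambda_Z$ count the faces not containing $Z$. At most $L(\lambda_Z)$ edges do not contain $Z$. At most $\lambda_Z$ edges contain $Z$ and have a face that does not. At most $L(b-\lambda_Z)$ edges remain. Since $K_k(b)\geq\binom{c_{k-1}}{k}\geq L(b)-b$, we get
\begin{equation}\label{gap}
L(b)-L(b-\lambda_Z)-L(\lambda_Z)\leq 2b.
\end{equation}
Let $\epsilon=(4k)^{-(k-1)}$. As $L(z)$ is asymptotic to a constant times $z^{k/(k-1)}$, (\ref{gap}) forces $\lambda_Z\leq\epsilon b$ or $\lambda_Z\geq(1-\epsilon)b$. Also, for $z\leq\epsilon b$,
\begin{equation}\label{small}
L(z)\leq\left(\frac{1}{4k}+o(1)\right)z\,\frac{L(b)}{b}.
\end{equation}

Let $S$ be the set of all $v$ with $\lambda_{\{v\}}\leq\epsilon b$. Adding its elements one at a time, we see that $\lambda=\lambda_S$ is at most $\epsilon b$. Since $L(b)-L(b-\lambda)\geq\lambda L(b)/b$, inequalities (\ref{gap}) and (\ref{small}) give $\lambda=O(b^{(k-2)/(k-1)})$. Hence $\lambda+L(\lambda)=o(b)$. So for all but $o(b)$ edges, all $k$ faces contain $S$. In particular $r'=r-|S|$ is at least $k$.

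Each of these edges has $r'-k$ elements $v\notin S$ lying in all $k$ of its faces. A given $v\notin S$ plays this role for at most $L(w_v)$ edges, where $w_v\leq\epsilon b$ counts the faces containing $S\cup\{v\}$. Since $\sum_v w_v\leq(r'-1)b$, (\ref{small}) gives
\[(r'-k)(1-o(1))\leq(r'-1)\left(\frac{1}{4k}+o(1)\right).\]
If $r'>k$ this is impossible, as then $r'-1\leq k(r'-k)$. So $|S|=r-k$.

Finally, (\ref{basic}) and Lemma \ref{split} give $\min(K_{k-1}(\lambda),b-\lambda)<\lambda+L(\lambda)=o(b)$. Thus $K_{k-1}(\lambda)<\lambda+L(\lambda)$. The two sides have orders $\lambda^{(k-1)/(k-2)}$ and $\lambda^{k/(k-1)}$, so $\lambda$ is bounded.
\end{proof}

From now on a counterexample comes with such an $S$, and we write $b=\binom{c}{k-1}+y$ with $c=c_{k-1}$. We have $e\geq 1$, so $\lambda\geq k$. We also have $\lambda\leq y$, since otherwise $K_k(b-\lambda)\leq\binom ck-(c-k+1)$, contradicting (\ref{basic}). Put
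\[\Delta=K_k(b)-K_k(b-\lambda)=K_{k-1}(y)-K_{k-1}(y-\lambda).\]

\subsection{Shifting the inside}

Shifting does not preserve $k$-configurations, but it does control $D$. The next lemma is the main step. It uses the decomposition by least elements from Frankl's proof of the Kruskal--Katona theorem \cite{frankl}, and shows that after shifting, a set with only one missing subset costs nothing.

\begin{mylem}\label{shift}
For a counterexample there are integers $n_1,\dots,n_k\geq 0$ with $\sum_i in_i\leq D$ such that, writing $n_*=n_2+\dots+n_k$,
\begin{align}
e&\geq\Delta+1-n_1-n_*,\label{first}\\
e&\geq K_{k-1}(\lambda-j)+1-n_*+j\qquad\text{for }0\leq j\leq n_2.\label{second}
\end{align}
\end{mylem}

\begin{proof}
Write $K=K_k$. Apply the usual shifts to $G$ and $H$ simultaneously until both are shifted, that is, closed under replacing an element by a smaller one. A shift keeps $|G|$ and $|H|$. It does not decrease the number of pairs $F\subset T$ with $F\in H$ and $T\in G$, because it moves sets of both families in the same direction. So $D$ does not increase.

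Let $n_i$ count the members of the shifted $G$ with exactly $i$ missing subsets. Then $|G|-n_1-n_*\leq K(b-\lambda)$, which is (\ref{first}).

If $T=\{t_1<\dots<t_k\}$ has $i\geq 1$ missing subsets, they are $T\setminus\{t_1\},\dots,T\setminus\{t_i\}$. The missing set $T\setminus\{t_1\}$ lies in at least $t_1$ members of $G$, so $t_1\leq\lambda$.

Choose $j$ members $T$ with exactly two missing subsets, and add $T\setminus\{t_2\}$ to $H$ for each. Discard the other $n_*-j$ members that had at least two missing subsets. Now only $T\setminus\{t_1\}$ can be missing from a member $T$, and this happens for at most $n_1+j\leq\lambda-j$ members.

Let $g_t$ and $h_t$ count the members of $G$ and $H$ with least element $t$, and let $h_{>t}=\sum_{u>t}h_u$. Then $g_t\leq K_{k-1}(h_t)$ and $g_t\leq h_{>t}+\lambda-j$. By Lemma \ref{split},
\[K(h_t+h_{>t}+\lambda-j)\geq K(h_{>t}+\lambda-j)+g_t.\]
Since $|H|+\lambda-j\leq b$, summing over $t\leq\lambda$ gives
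\[K(b)\geq\sum_{t\leq\lambda}g_t+K(h_{>\lambda}+\lambda-j).\]
Members with least element above $\lambda$ have no missing subset, so $\sum_{t>\lambda}g_t\leq K(h_{>\lambda})$. As $\sum_{t\leq\lambda}g_t=O(b)$ while $a/b$ is large, $h_{>\lambda}$ is large. Lemma \ref{split} therefore gives $K(h_{>\lambda}+\lambda-j)\geq K(h_{>\lambda})+K_{k-1}(\lambda-j)$. Altogether,
\[K(b)\geq\sum_t g_t+K_{k-1}(\lambda-j)=(a-e-n_*+j)+K_{k-1}(\lambda-j),\]
which is (\ref{second}).
\end{proof}

\section{The case $k\leq 3$}

These cases are in \cite{fitch}, and we recover them quickly. For $k=2$ we have $L_2=K_2$. For $k=3$, take a counterexample. Since $n_*\leq\lambda/2$ and $\lambda\geq 3$, (\ref{second}) with $j=0$ gives $e>\binom\lambda2-\lambda/2\geq\frac13\binom\lambda2$. This is impossible, because each outside edge accounts for three pairs of outside faces, and no pair is counted twice.

\section{The case $k=4$}\label{four}

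Take a counterexample. By Lemma \ref{one} we have $e\geq 2$, so $\lambda\geq 7$. By (\ref{second}) with $j=0$,
\begin{equation}\label{k4}
e\geq K_3(\lambda)+1-n_*\geq K_3(\lambda)+1-\lfloor\lambda/2\rfloor.
\end{equation}

Suppose that $\lambda\geq 36$, say $\binom n2\leq\lambda<\binom{n+1}{2}$ with $n\geq 9$. Then $K_3(\lambda)/\lambda>(n-2)/4$ by (\ref{ratio}). Also $e/\lambda\leq(n-4)/4$, because $\lambda\leq\binom{n-1}{3}$. This contradicts (\ref{k4}).

For $15\leq\lambda\leq 35$, (\ref{k4}) and (\ref{lines}) give $e\geq 1.5\lambda-12$. This exceeds the chord bound $\max(\lambda-5,(4\lambda-35)/3)$ for $L_4(\lambda)$.

For smaller $\lambda$, the pair bound and the strict convexity of $L_4$ give the following.
\[\begin{array}{l|cccccccc}
\lambda&7&8&9&10&11&12&13&14\\\hline
\text{upper bound on }e&2&2&3&5&5&6&7&8\\
\text{lower bound (\ref{k4})}&2&2&4&6&6&6&8&10
\end{array}\]
So $\lambda\in\{7,8,12\}$ and $n_*=\lfloor\lambda/2\rfloor$, which forces $n_2\geq 2$. Apply (\ref{second}) with $j=1,2,2$ respectively. It gives $e\geq 3,3,7$, a contradiction each time. This proves Theorem \ref{main}(i) for $k=4$.

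\section{The case $k=5$}

Take a counterexample, with $b=\binom c4+y$. By Lemma \ref{one} we have $e\geq 2$. When $y\geq 84$, Lemma \ref{shift} does nearly all the work. When $y\leq 83$, we remove a complete core and use the double counting from Lemma \ref{lovasz} on what is left.

\subsection{The case $y\geq 84$}

Adding (\ref{first}) to (\ref{second}) with $j=0$ gives
\begin{equation}\label{sum}
\Delta+K_4(\lambda)+2\leq n_1+2n_*+2e\leq D+2e\leq\lambda+2e.
\end{equation}

We bound $\Delta=K_4(y)-K_4(y-\lambda)$ from below by subtracting $\lambda$ from $y$ in batches of at most $28$, $21$, $15$ and $10$. These leave at least $56$, $35$, $20$ and $10$ respectively. So by Lemma \ref{split}, a batch of size $q$ contributes at least $K_3(q)$. Using (\ref{lines}) with $\theta=1.5$, we get
\[\Delta\geq K_3(\lambda)\ \ (\lambda\leq 28),\qquad \Delta\geq 1.5\lambda+6\ \ (28\leq\lambda\leq 74),\qquad\Delta\geq 121\ \ (\lambda\geq 74).\]
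Lemma \ref{split} also gives $\Delta\geq K_4(\lambda)$ for all $\lambda$.

\paragraph{Case 1: $\lambda\geq 13$\\}

Suppose first that $\lambda\geq 364$, say $\binom n3\leq\lambda<\binom{n+1}{3}$ with $n\geq 14$. Then $\lambda\leq\binom{n-2}{4}$, so $e/\lambda\leq(n-6)/5$. By (\ref{ratio}),
\[\frac{K_4(\lambda)}{\lambda}>\frac{(n-2)(n-3)}{4(n+1)}\geq\frac12+\frac{n-6}{5},\]
which contradicts (\ref{sum}).

The table below covers the remaining values. The bounds on $K_4(\lambda)$ come from $K_4\left(\binom n3+z\right)=\binom n4+K_3(z)$ and (\ref{lines}). The last column comes from the pair bound for $\lambda\leq 14$, and from the chords of $L_5$ otherwise. Every row contradicts (\ref{sum}).
\[\begin{array}{c|c|c|c}
\lambda&\Delta\geq&K_4(\lambda)\geq&\lambda+2e\leq\\\hline
13&13&6&19\\
14&16&6&22\\
15&20&7&27\\
16&20&9&28\\
17&21&9&31\\
18\text{--}28&2\lambda-13&\lambda-8&2.5\lambda-10.5\\
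28\text{--}35&1.5\lambda+6&\lambda-8&2.5\lambda-10.5\\
35\text{--}70&1.5\lambda+6&1.5\lambda-25.5&3\lambda-28\\
70\text{--}74&1.5\lambda+6&1.5\lambda-25.5&3.5\lambda-63\\
74\text{--}84&121&2\lambda-55&3.5\lambda-63\\
84\text{--}126&1.75\lambda-31.5&1.75\lambda-31.5&3.5\lambda-63\\
126\text{--}210&2\lambda-43&2\lambda-43&4\lambda-126\\
210\text{--}330&2\lambda-13&2\lambda-13&4.5\lambda-231\\
330\text{--}364&2\lambda-13&2\lambda-13&5\lambda-396
\end{array}\]

\paragraph{Case 2: $10\leq\lambda\leq 12$\\}

By the pair bound and $\lambda\leq 5e$, the pair $(\lambda,e)$ is $(10,2)$ or $(12,3)$. The first contradicts (\ref{sum}). The second gives equality throughout (\ref{sum}), which forces $n_2=n_*=3$. Then (\ref{second}) with $j=1$ gives $e\geq K_4(11)-1=4$, a contradiction.

\paragraph{Case 3: $\lambda=9$\\}

Here there are two outside edges $E_1,E_2$ with a common face, and (\ref{sum}) gives $D\geq 8$. We work with the original, unshifted $G$ and $H$.

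At most one outside face fails to lie in an inside edge. So $E_i=(S\setminus\{\sigma_i\})\cup T_i$ with $\sigma_i\in S$ and $|T_i|=6$, and at least four $5$-subsets of $T_i$ are in $G$. Every member of $G$ with a missing subset lies in $T_1$ or $T_2$. Let $J$ consist of the $5$-subsets of $T_1$ or $T_2$ that are not in $G$. By (\ref{cascade}) and Lemma \ref{split},
\[K_5(b-3)\leq K_5(b)-1,\qquad K_5(b-5)\leq K_5(b)-2.\]

$\bullet$ Suppose that $J$ is empty. Every missing set lies in at least two members of $G$, so $M\leq 4$. Hence $a-2=|G|\leq K_5(b-5)$, a contradiction.

$\bullet$ Suppose that $J=\{T\}$. Adding $T$ to $G$ does not enlarge the shadow. A missing set that lies in only one member of $G$ must be a subset of $T$, so there are at most five such sets. If $D=8$, this gives $M\leq 6$.

If $D=9$, then the common face of $E_1$ and $E_2$ lies in an inside edge, so $T_0=T_1\cap T_2$ is a member of $G$. Hence $T$ lies in only one $T_i$, and $T\cap T_0$ lies in two members of $G$ contained in the other. So at most four missing sets lie in only one member, and again $M\leq 6$. In both cases $a-1=|G|+1\leq K_5(b-3)$, a contradiction.

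$\bullet$ Suppose that $|J|\geq 2$. If two members of $J$ lie in the same $T_i$, then $D\leq 8$, and adding both to $G$ enlarges the shadow by at most one. Otherwise, adding the two members of $J$ does not enlarge the shadow. Either way we get $a$ sets whose shadow has size at most $h+9=b$, a contradiction.

\subsection{The case $y\leq 83$}

\paragraph{Step 1: Finding a complete core\\}

We need a sharp form of stability for the Kruskal--Katona theorem (compare \cite{keevash}). Let $G'$ consist of the members of $G$ with no missing subset, so that $|G'|\geq\binom c5-O(1)$. Write $h=\binom x4$ and $p=\binom{x-1}{3}$. Then $x=c+O(c^{-3})$ and $|G'|\geq L_5(h)-O(c)$.

If an element $v$ lies in $w_v$ members of $H$, then Lemma \ref{lovasz} gives
\[|G'|\leq L_5(h-w_v)+L_4(w_v).\]
The right hand side is convex in $w_v$. It equals $L_5(h)$ at $0$ and at $p$, and it equals $L_5(h)-(\frac12-2^{-4/3}+o(1))cp/4$ at $p/2$. On $[0,p]$ it is therefore at most $L_5(h)-\Omega(c)\min(w_v,p-w_v)$. So every element is either \emph{light}, with $w_v=O(1)$, or \emph{heavy}, with $w_v\geq p-O(1)$. Since $\sum_v w_v=4h=xp$, at most $c$ elements are heavy.

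A light element lies in $O(1)$ members of $G'$. If $y+1$ members of $H$ contained light elements, deleting them would show that $|G'|\leq K_5\left(\binom c4-1\right)+O(1)$, which is false by (\ref{cascade}). So at most $y$ members of $H$, and $O(1)$ members of $G'$, contain a light element. Hence the set $C$ of heavy elements has size $c$, and all but $O(1)$ of its $5$-subsets are in $G'$. It follows that all its $4$-subsets are in $H$.

Call the sets $S\cup T$ with $T\in C^{(5)}$ or $T\in C^{(4)}$ the \underline{core} edges and faces. There are exactly $y$ non-core faces and more than $K_4(y)$ non-core edges. A non-core edge contains at most one core face, so at least four of its faces are non-core.

\paragraph{Step 2: A minimal family\\}

Choose a minimal family $Y$ of non-core edges with $a'>K_4(b')$, where $a'=|Y|$ and $b'$ counts the non-core faces of members of $Y$. From now on we count only these faces. The pair bound gives $b'\geq 10$, so
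\[b'=\binom d3+z,\qquad 5\leq d\leq 8,\qquad 0\leq z<\binom d2.\]
Let $e'$ and $\lambda'$ count the outside edges and outside faces of $Y$. Lemma \ref{one}, applied to $Y$ together with all core edges and faces, shows that $e'\geq 2$. The pair bound and the chords of $L_5$ give the following fact:
\begin{equation}\label{seven}
\text{a $5$-configuration with $n\geq 2$ edges and at most $83$ faces has at least $n+7$ faces.}
\end{equation}
Let $U$ be the union of the members of $Y$, and put $s=|U|-r$.

\paragraph{Step 3: The case $s\leq d-4$\\}

Count the pairs consisting of a member of $Y$ and one of its non-core faces. There are at least $4a'+e'$ pairs. Each face is in at most $s+1\leq d-3$ of them, and the outside faces together are in at most $5e'+\lambda'$. Using $\lambda'\geq e'+7$, we get
\[(d-3)b'-4a'\geq e'+\max\big(0,(d-4)\lambda'-5e'\big)\geq\max\big(e',(d-4)(e'+7)-4e'\big).\]
The left hand side is at most $(d-3)z-4K_3(z)-4$. By (\ref{lines}) and the values of $K_3(z)$ for $z\leq 3$, this is at most $0,4,8,18$ for $d=5,6,7,8$ respectively. For $e'\geq 2$ the right hand side is at least $2,5,11,28$, a contradiction.

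\paragraph{Step 4: The case $s\geq d-3$\\}

For $v\in U$, let $a_v$ and $b_v$ count the edges and faces of $Y$ that avoid $v$. Then
\begin{equation}\label{double}
\sum_{v\in U}a_v=sa',\qquad\sum_{v\in U}b_v=(s+1)b'.
\end{equation}

If $v\in S$, then the edges avoiding $v$ are outside, so they form a $5$-configuration. Also $b_v\leq b'-3$, since some member of $Y$ contains $v$.

Now let $v\notin S$. By minimality, $a_v\leq K_4(b_v)$. We claim that $a'-a_v\leq K_3(b'-b_v)$. Delete $v$ from the members of $Y$ that contain it, and from their faces that contain it. If $v\in C$, do the same to the core edges and faces containing $v$. If $v\notin C$, add instead a disjoint colex example with $\binom{c-1}{3}$ faces. Either way we obtain a $4$-configuration with $\binom{c-1}{4}+a'-a_v$ edges and at most $\binom{c-1}{3}+b'-b_v$ faces. The claim follows from Section \ref{four} and (\ref{cascade}).

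If $a'-a_v\leq b_v$, then Lemma \ref{split} would give $a'\leq K_4(b')$. Therefore
\begin{equation}\label{load}
b_v<K_3(b'-b_v)\qquad\text{for all }v\in U\setminus S.
\end{equation}

In the table below, the second column is the bound on $b_v$ given by (\ref{load}). The third is a number $R$ with $a_v\leq Rb_v$ for all $v\in U$. For $v\notin S$ this follows from the second column and $a_v\leq K_4(b_v)$. For $v\in S$ it follows from $b_v\leq b'-3$, using the pair bound and the chords of $L_5$, rounded down. The fourth column is the minimum of $(K_4(b')+1)/b'$ over the range.
\[\begin{array}{c|c|c|c|c}
b'&b_v\leq&R&a'/b'\geq&(d-2)/(d-3)\\\hline
10\text{--}17&7&2/7&1/2&3/2\\
18\text{--}19&9&2/5&11/18&3/2\\
20\text{--}26&12&12/23&17/24&4/3\\
27\text{--}29&15&11/20&20/27&4/3\\
30\text{--}33&18&3/5&26/31&4/3\\
34&19&12/19&16/17&4/3\\
35\text{--}48&28&3/4&37/39&5/4\\
49\text{--}53&32&5/6&52/49&5/4\\
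54\text{--}55&34&31/34&31/27&5/4\\
56\text{--}75&48&1&19/16&6/5\\
76\text{--}81&53&11/10&101/76&6/5\\
82&54&61/54&58/41&6/5\\
83&55&13/11&121/83&6/5
\end{array}\]
By (\ref{double}) we have $a'/b'\leq R(s+1)/s\leq R(d-2)/(d-3)$. This contradicts every row except $56\leq b'\leq 75$.

In that range $R=1$, $s\geq 5$ and $a'>b'>e'$. So $Y$ has an inside edge, and $S\subset U$. For $v\in S$ we have $b_v-a_v\geq 4$ if $a_v=1$, and $b_v-a_v\geq 7$ if $a_v\geq 2$, by (\ref{seven}). Each of the $e'\geq 2$ outside edges avoids some $v\in S$. Thus (\ref{double}) gives $sa'\leq(s+1)b'-7$, and hence $6b'-5a'\geq 7$. But (\ref{lines}) with $\theta=1.2$ gives
\[6b'-5a'\leq 6z-5K_3(z)-19\leq 6.\]
This contradiction completes the proof of Theorem \ref{main}(i).

\section{The case $k\geq 6$}

\subsection{The conjecture fails}

We prove Theorem \ref{index}(ii). The idea is to attach to the colex example a small configuration, modelled on the example of Bollob\'as and Eccles, in which one outside edge lets us delete a matching of inside faces.

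Let $r>k>m$ and $3m\geq 2k+3$. Choose any $c_{k-1}>\dots>c_m\geq m+2$, and put $t=\binom{c_{k-1}}{k-1}+\dots+\binom{c_m}{m}$. Start with the colex example with $t$ faces and $K_k(t)$ edges. Add a set $S$ of $r-k$ new elements to every set, and fix $\sigma\in S$.

Let $i=k-m$, let $x_l=c_{k-l}+1$ for $1\leq l\leq i$, and put $X=\{x_1,\dots,x_i\}$. The faces so far are the sets
\[S\cup\{x_1,\dots,x_{l-1}\}\cup Q,\qquad Q\in\{1,\dots,c_{k-l}\}^{(k-l)},\quad 1\leq l\leq i.\]
None of them contains $X$, and so no edge does either.

Let $P=\{1,\dots,m+1\}$ and $W=S\cup X\cup P$, so that $|W|=r+1$. Fix a matching of $\lfloor(m+1)/2\rfloor$ disjoint pairs in $P$. Add the $m+2$ edges $W\setminus\{\sigma\}$ and $W\setminus\{p\}$ for $p\in P$. Add the following faces:
\begin{itemize}
\item $W\setminus\{p,q\}$, for each pair $\{p,q\}\subset P$ that is not in the matching;
\item $W\setminus\{\sigma,v\}$, for each of the $k$ elements $v\in P\cup\{x_1,\dots,x_{i-1}\}$.
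\end{itemize}
The edge $W\setminus\{\sigma\}$ contains the $k$ faces of the second kind. The edge $W\setminus\{p\}$ contains the $i$ old faces $W\setminus\{p,x_l\}$, at least $m-1$ faces of the first kind, and the face $W\setminus\{\sigma,p\}$. So we have a $k$-configuration, with
\[a=K_k(t)+m+2,\qquad b=t+\binom{m+1}{2}+z,\qquad\text{where }z=k-\left\lfloor\frac{m+1}{2}\right\rfloor.\]
Since $3m\geq 2k+3$, we have $z\leq k-m/2<m-1$, and so $K_{m-1}(z)=0$. By (\ref{cascade}),
\[K_k(b)=K_k(t)+K_m\left(\binom{m+1}{m-1}+z\right)=K_k(t)+m+1<a.\]
This proves Theorem \ref{index}(ii). The choice $m=k-1$ is allowed exactly when $k\geq 6$, and it gives Theorem \ref{main}(ii). For example, $f\left(7,6,\binom c5+18\right)\geq\binom c6+7$ for all $c\geq 7$, whereas the conjectured value is $\binom c6+6$.

\subsection{Exact values when $c_m$ is large}

Finally we prove Theorem \ref{index}(i). Take a counterexample with $c_m$ large, and write $b=t+y'$ with $t$ as in (\ref{cascade}). Recall that $k\leq\lambda=O(1)$.

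If $\lambda>y'$, then $\Delta\geq c_m-m$, which contradicts (\ref{basic}). So $\lambda\leq y'$, and $\Delta=K_m(y')-K_m(y'-\lambda)\geq K_m(\lambda)$. Now (\ref{basic}) gives
\begin{equation}\label{last}
K_m(\lambda)<\lambda+L_k(\lambda).
\end{equation}

Let $\binom{n}{m-1}\leq\lambda<\binom{n+1}{m-1}$, and put $d=n-m+2$. Since $\lambda\geq k\geq\binom{4m-2}{m-1}$, we have $d\geq 3m$ and $k\geq 3m$. Also $\lambda<\binom{d+m-1}{m-1}\leq\binom{d+k-1}{k-1}$, so $L_k(\lambda)/\lambda\leq d/k\leq d/(3m)$. By (\ref{ratio}),
\[\frac{K_m(\lambda)}{\lambda}>\frac{d(d-1)}{m(d+m-1)}\geq\frac{2d}{3m}\geq 1+\frac{L_k(\lambda)}{\lambda}.\]
This contradicts (\ref{last}) and proves Theorem \ref{index}(i).

\end{document}
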